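\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\textwidth20mm \advance\hoffset-10mm
\advance\textheight20mm \advance\voffset-10mm
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\Sp{\mathbb{S}^{d-1}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cT{\mathcal{T}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Sharp Pitt inequalities in $L^p$]
{Sharp Pitt inequalities in $L^{p}$\\ for Fourier and generalized Fourier transforms}
\author{Claude}
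\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in Pitt's inequality
\[
\bigl\||y|^{-\gamma}\cF(f)\bigr\|_{p}\le C\bigl\||x|^{\beta}f\bigr\|_{p}
\]
for the Fourier transform on $\R^d$, for every $1<p<\infty$ and all admissible
power weights. This includes the Hardy--Littlewood--Paley inequality. The same
formula is proved for the $a$-deformed Hankel transforms and, in a cone of
parameters around $p=2$, for every $(k,a)$-generalized Fourier transform. As a
consequence, we add an entropy term to the logarithmic uncertainty principle.
\end{abstract}

\maketitle

\section{Introduction}

We normalize the Fourier transform on $\R^d$ by
\[
\cF(f)(y)=(2\pi)^{-d/2}\int_{\R^{d}}f(x)e^{-i\langle x,y\rangle}\,dx.
\]
It belongs to a family introduced by S.~Ben Sa\"{\i}d, T.~Kobayashi, and
B.~{\O}rsted \cite{BKO12}. Fix a root system $R\subset\R^d$, an invariant
multiplicity function $k\ge0$, and $a>0$. Put
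\[
v_k(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{k(\alpha)},\qquad
\lambda_k=\frac d2-1+\frac12\sum_{\alpha\in R}k(\alpha),\qquad D=2\lambda_k+a,
\]
and assume throughout that $D>0$. Let $d\mu$ be the multiple of
$|x|^{a-2}v_k(x)\,dx$ for which $e^{-|x|^a/a}$ has integral one, and let
$\|\cdot\|_p$ be the norm of $L^p(d\mu)$. The $(k,a)$-generalized Fourier
transform is the unitary operator
\[
\cF_{k,a}=\exp\Bigl(\frac{i\pi D}{2a}\Bigr)
\exp\Bigl(\frac{i\pi}{2a}\bigl(|x|^{2-a}\Delta_k-|x|^a\bigr)\Bigr)
\]
on $L^2(d\mu)$, where $\Delta_k$ is the Dunkl Laplacian. For $a=2$ it is the
Dunkl transform, and $\cF_{0,2}=\cF$. On radial functions it acts as the
$a$-deformed Hankel transform $H_{\lambda_k,a}$.

D.~Gorbachev, V.~Ivanov, and S.~Tikhonov \cite{GIT16b} found the best constant
in Pitt's inequality for $\cF_{k,a}$ in $L^2$. Our aim is to do this in $L^p$.
We consider the inequality
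\begin{equation}\label{pitt}
\bigl\||y|^{-\gamma}\cF_{k,a}(f)\bigr\|_{p}\le
C_p(\beta)\bigl\||x|^{\beta}f\bigr\|_{p},\qquad f\in L^2(d\mu),
\end{equation}
with the constant
\begin{equation}\label{const}
C_p(\beta)=a^{-(\beta+\gamma)/a}\,
\frac{\Gamma\bigl(a^{-1}(D/p'-\beta)\bigr)}{\Gamma\bigl(a^{-1}(D/p+\beta)\bigr)},
\qquad p'=\frac p{p-1},
\end{equation}
in the range
\begin{equation}\label{range}
1<p<\infty,\qquad \beta-\gamma=D\Bigl(1-\frac2p\Bigr),\qquad \beta<\frac D{p'},
\qquad |\beta-\gamma|\le\eta\,(\beta+\gamma).
\end{equation}
Here $0<\eta\le1$. For $\eta=1$ the last condition means that
$\beta,\gamma\ge0$. We prove that \eqref{pitt} holds, and that the constant
\eqref{const} is sharp, in the following cases.
\begin{enumerate}
\item For the Fourier transform in every dimension, with $\eta=1$. This is the
whole range in which \eqref{pitt} holds with a finite constant.
\item For $H_{\lambda,a}$ with $a>0$ and $4\lambda+a\ge0$, again with $\eta=1$.
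\item For every $\cF_{k,a}$, with some $\eta=\eta(d,k,a)>0$. The case $p=2$ is
the theorem of \cite{GIT16b}.
\end{enumerate}
For example, (1) with $\beta=0$ is the sharp Hardy--Littlewood--Paley inequality
\[
\int_{\R^d}|\cF(f)(y)|^p|y|^{d(p-2)}\,dy\le
\Bigl(2^{d/2-d/p}\,\frac{\Gamma(d/(2p'))}{\Gamma(d/(2p))}\Bigr)^{p}
\int_{\R^d}|f(x)|^p\,dx,\qquad 1<p\le2.
\]
We also obtain the uncertainty principle
\begin{multline}\label{unc}
\int_{\R^d}\ln|x|\,|f|^2\,d\mu+\int_{\R^d}\ln|y|\,|\cF_{k,a}(f)|^2\,d\mu\\
\ge\frac2a\Bigl\{\psi\Bigl(\frac D{2a}\Bigr)+\ln a\Bigr\}\|f\|_2^2
+\frac\eta D\,\bigl|\cE(f)-\cE(\cF_{k,a}(f))\bigr|,
\end{multline}
where $\psi=\Gamma'/\Gamma$ and $\cE(f)=\int|f|^2\ln(|x|^D|f|^2)\,d\mu$.

For $p=2$, inequality \eqref{pitt} is due to I.~Herbst \cite{Her77},
W.~Beckner \cite{Bec95}, and D.~Yafaev \cite{Yaf99} for the Fourier transform.
It was extended to the Dunkl transform in \cite{GIT16a} and to $\cF_{k,a}$ in
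\cite{GIT16b}. Inequality \eqref{unc} without its last term was proved in
\cite{Bec95,GIT16a,GIT16b}. For different exponents on the two sides, sharp
constants come from the Hausdorff--Young inequality \cite{Bec75} and from the
Hardy--Littlewood--Sobolev inequality \cite{Lie83}. The sharp $L^p$ extensions
in \cite{Bec08} are weighted Sobolev inequalities; they concern positive kernels
and do not estimate $\cF(f)$. Pitt inequalities without sharp constants were
obtained by L.~De~Carli \cite{Car08} for the Hankel transform, and by
T.~Johansen \cite{Joh16} for those $\cF_{k,a}$ whose kernel is bounded. As far
as we know, the best constant in \eqref{pitt} was unknown for $p\ne2$, even for
the Fourier transform on the line; see \cite{GOT26} for a recent account.

In Section~\ref{s-mult} we rewrite \eqref{pitt} as a multiplier estimate.
Section~\ref{s-hlp} contains the main step: an interpolation theorem that turns
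the family of sharp Hausdorff--Young inequalities into a Lorentz space
inequality, with no loss in the constant. It gives (1) and (2) in
Section~\ref{s-four}. The sharp Hausdorff--Young inequality is not available for
general $\cF_{k,a}$, so in Section~\ref{s-gen} we prove (3) by another method.
Inequality \eqref{unc} is derived in Section~\ref{s-unc}. In
Section~\ref{s-last} we show that $\eta=1$ is impossible for some $\cF_{k,a}$,
and we describe what remains open.

\section{$\cF_{k,a}$ transform as a multiplier}\label{s-mult}

Put $\nu=D/a$, $s=|x|^a/a$, and $x'=x/|x|$. Then
\begin{equation}\label{polar}
d\mu=\Gamma(\nu)^{-1}s^{\nu-1}\,ds\,d\omega_k(x'),
\end{equation}
where $d\omega_k$ is the probability measure on $\Sp$ proportional to
$v_k(x')\,dx'$. The space $L^2(d\omega_k)$ is the orthogonal sum of the spaces
$\cH_n$ of $k$-spherical harmonics of degree $n$. Their reproducing kernels $Z_n$
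are real, $Z_0=1$, and
\begin{equation}\label{zonal}
|Z_n|\le C(1+n)^{2\lambda_k+1},\qquad \sum_n\rho^nZ_n\ge0\quad(0\le\rho<1).
\end{equation}
For $d\ge2$ this follows from the formula for $Z_n$ in terms of a Gegenbauer
polynomial and the intertwining operator \cite[Chap.~5]{DX01}, and from the
positivity of that operator \cite{Ros99}. For $d=1$ only $n=0,1$ occur, and
\eqref{zonal} is evident.

Let $Y\in\cH_n$, $\varphi\in C_c^\infty(0,\infty)$, and $\sigma=|y|^a/a$. In
these variables the Bochner identity \cite[Th.~5.21]{BKO12} is
\begin{equation}\label{bochner}
\begin{gathered}
\cF_{k,a}(\varphi Y)(y)=e^{-i\pi n/a}\,Y(y')\int_0^\infty\varphi(s)
\mathcal J_n(s\sigma)s^{\nu-1}\,ds,\\
\mathcal J_n(v)=v^{(1-\nu)/2}J_{\nu-1+2n/a}(2\sqrt v),
\end{gathered}
\end{equation}
where $J$ denotes the Bessel function. Taking $n=0$ and $D=2\lambda+a$ defines
$H_{\lambda,a}$ for any real $\lambda>-a/2$. Everything in this section applies
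to $H_{\lambda,a}$, with the sphere replaced by a point.

A bounded family $m_n(t)$, $t\in\R$, defines a \emph{multiplier} on
$L^2(\R\times\Sp,dX\,d\omega_k)$: on functions $g(X)Y(x')$ with $Y\in\cH_n$, it
multiplies $\hat g(t)=\int g(X)e^{-itX}\,dX$ by $m_n(t)$. For $0<A\le\nu/2$ and
$B=\nu-A$, let $T_A$ be the multiplier
\[
e^{-i\pi n/a}M_n(t),\qquad
M_n(t)=\frac{\Gamma(B)\,\Gamma(A+n/a+it)}{\Gamma(A)\,\Gamma(B+n/a-it)}.
\]
We write $\|T_A\|_p\in[0,\infty]$ for its norm on $L^p(\R\times\Sp)$.

\begin{lemma}\label{l-red}
Assume \eqref{range} with $\eta=1$, and put
\begin{equation}\label{AB}
A=\frac\nu{p'}-\frac\beta a=\frac\nu p-\frac\gamma a,\qquad
B=\frac\nu p+\frac\beta a.
\end{equation}
Then the best constant in \eqref{pitt} equals $C_p(\beta)\|T_A\|_p$.
\end{lemma}

\begin{proof}
Note that $A>0$ and $B-A=(\beta+\gamma)/a\ge0$. Finite sums of the functions
$\varphi Y$ are dense in $L^2(d\mu)\cap L^p(|x|^{\beta p}d\mu)$. By Fatou's lemma
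it suffices to consider such sums. The right side of \eqref{bochner} is bounded
and rapidly decreasing in $\sigma$. We take its Mellin transform at
$\zeta=A+it$, using Weber's improper integral
\[
\int_0^\infty\mathcal J_n(v)v^{\zeta-1}\,dv=
\frac{\Gamma(\zeta+n/a)}{\Gamma(\nu-\zeta+n/a)},\qquad
0<\Re\zeta<\frac\nu2+\frac14.
\]
The result is that
\[
f(x)=s^{-B}g(\ln s,x')\quad\text{implies}\quad
\cF_{k,a}(f)(y)=\frac{\Gamma(A)}{\Gamma(B)}\,\sigma^{-A}(T_Ag)(-\ln\sigma,y').
\]
By \eqref{polar} and \eqref{AB}, the quotient of the two norms in \eqref{pitt}
is $C_p(\beta)\|T_Ag\|_{L^p}/\|g\|_{L^p}$.
\end{proof}

\begin{lemma}\label{l-prop}
Let $0<A'<A\le\nu/2$, $1<p<\infty$, and $z=n/a+it$. Then
\begin{enumerate}
\item[(i)] $\|T_A\|_p=\|T_A\|_{p'}\ge1$;
\item[(ii)] $\|T_{A'}\|_p\le\|T_A\|_p$;
\item[(iii)] $|M_n(t)|\le|1+z/\nu|^{A-B}$. In particular, $\|T_A\|_2=1$.
\end{enumerate}
\end{lemma}

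\begin{proof}
(i) The transpose of $T_A$ is conjugate to $T_A$ by the reflection
$X\mapsto-X$. On functions of $X$ alone, $T_A$ is the Fourier multiplier $M_0$,
whose norm on $L^p(\R)$ is at least $M_0(0)=1$.

(ii) With $B'=\nu-A'>B$, the quotient of the two multipliers is
\[
\frac{\Gamma(A'+z)\Gamma(A)}{\Gamma(A+z)\Gamma(A')}\cdot
\frac{\Gamma(B+\bar z)\Gamma(B')}{\Gamma(B'+\bar z)\Gamma(B)}.
\]
The factors are the means of $\rho^z$ and $\rho^{\bar z}$ with respect to beta
distributions on $(0,1)$. By \eqref{zonal}, the multiplier $\rho^{n/a\pm it}$ is
a translation in $X$ composed with a symmetric Markov operator on the sphere.
Hence it is a contraction on $L^p$.

(iii) For $0<v\le\nu$ we have
\[
\Re\psi(v+z)-\psi(v)=\int_0^\infty\frac{e^{-vx}\Re(1-e^{-zx})}{1-e^{-x}}\,dx
\ge\int_0^\infty e^{-\nu x}\Re(1-e^{-zx})\,\frac{dx}x=\ln\Bigl|1+\frac z\nu\Bigr|.
\]
The integral of the left side over $A\le v\le B$ is $-\ln|M_n(t)|$.
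\end{proof}

Thus the constant \eqref{const} can never be lowered, and it remains to prove
that $\|T_A\|_p\le1$.

\section{From Hausdorff--Young to Hardy--Littlewood--Paley}\label{s-hlp}

In this section $\nu>0$ is arbitrary. We consider a linear operator $\cT$ that
takes simple functions on a $\sigma$-finite measure space, with measure $\mu$,
to measurable functions on another such space. We assume that it satisfies the
Babenko--Beckner bounds
\begin{equation}\label{BB}
\|\cT f\|_r\le\Bigl(\frac{(r')^{1/r'}}{r^{1/r}}\Bigr)^{\nu}\|f\|_{r'},\qquad
2\le r<\infty.
\end{equation}
Let $f^*$ denote the nonincreasing rearrangement of $|f|$.

\begin{theorem}\label{t-lor}
If \eqref{BB} holds and $2<p<\infty$, then every simple function $f$ satisfies
\[
\|\cT f\|_p^p\le\Gamma(\nu+1)^{p-2}
\Bigl(\frac{\Gamma(\nu/p)}{\Gamma(\nu/p')}\Bigr)^p
\int_0^\infty f^*(v)^p\,v^{p-2}\,dv.
\]
\end{theorem}

The proof follows the pattern of real interpolation, but each piece of $f$ is
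estimated in all the spaces $L^r$, $r\ge2$, at once. The pieces are chosen so
that they would be Gaussians if $f$ were a power function. We index the level
sets of $f$ by the mass above them. This is the height function used by
M.~Delgadino, X.~Yan, and Y.~Yao \cite{DYY22} for aggregation-diffusion equations.

Put $A=\nu/p$ and $B=\nu/p'$, so that $A<B$ and $A+B=\nu$. For a complex function
$\tau\mapsto\phi_\tau$ on $(0,\infty)$ define
\begin{align*}
Q(\phi)&=\Re\int_0^\infty\!\!\int_0^1\tau^\nu\phi_\tau\overline{\phi_{u\tau}}\,
u^B\,\frac{du}u\,\frac{d\tau}\tau,\\
S(\phi)&=\int_0^\infty\!\!\int_1^\infty\tau^\nu\,\frac{|\phi_\tau|^{1+u}}{1+u}\,
(u^B-u^A)\,\frac{du}u\,\frac{d\tau}\tau,
\end{align*}
and let
\[
I=\int_0^1\frac{u^B}{(1+u)^\nu}\,\frac{du}u+
\int_1^\infty\frac{u^B-u^A}{(1+u)^{\nu+1}}\,\frac{du}u\in(0,\infty).
\]
The quadratic form $Q$ is nonnegative, since
\begin{equation}\label{Q}
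\begin{aligned}
Q(\phi)&=\frac12\iint\min(\tau,\tau')^B\max(\tau,\tau')^A\,
\phi_\tau\overline{\phi_{\tau'}}\,\frac{d\tau}\tau\,\frac{d\tau'}{\tau'}\\
&=\frac{B-A}2\int_0^\infty t^{B-A}
\Bigl|\int_t^\infty\phi_\tau\tau^A\,\frac{d\tau}\tau\Bigr|^2\frac{dt}t.
\end{aligned}
\end{equation}

\begin{lemma}\label{l-point}
If $\phi$ is measurable and $|\phi_\tau|\le C(1+\tau)^{-\nu-1}$, then
\[
\Gamma(\nu)\,I\,\Bigl|\frac1{\Gamma(A)}\int_0^\infty\phi_\tau\tau^A\,
\frac{d\tau}\tau\Bigr|^p\le Q(\phi)+S(\phi).
\]
\end{lemma}

\begin{proof}
After multiplying $\phi$ by a unimodular constant, we may assume that the
integral on the left is positive. Write it as $\Gamma(A)s^{-A}$ with $s>0$. The
function $\phi^0_\tau=e^{-s\tau}$ has the same integral, and
\[
Q(\phi^0)+S(\phi^0)=\Gamma(\nu)\,I\,s^{-\nu},
\]
which is the left side of the claim. The functional $Q+S$ is convex. By
\eqref{Q}, its gradient at $\phi^0$ with respect to $d\tau/\tau$ is
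\[
\tau^\nu\Bigl(\int_0^1u^Be^{-us\tau}\frac{du}u+\int_1^\infty u^Ae^{-us\tau}\frac{du}u
+\int_1^\infty(u^B-u^A)e^{-us\tau}\frac{du}u\Bigr)=\Gamma(B)s^{-B}\tau^A.
\]
We use the nonnegativity of $Q$ and the tangent line inequality for
$|\phi_\tau|^{1+u}$. The linear terms are absolutely integrable, and we get
\[
(Q+S)(\phi)-(Q+S)(\phi^0)\ge\Gamma(B)s^{-B}\Re\int_0^\infty
(\phi_\tau-\phi^0_\tau)\tau^A\,\frac{d\tau}\tau=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lor}]
\emph{Step 1. Decomposition of $f$.} Let $f\ne0$, and put
\[
V(h)=\mu\{|f|>h\},\qquad m(h)=\int_h^\infty V(h')\,dh'.
\]
For $0<\sigma^A<\|f\|_1$, define $h(\sigma)$ by $m(h(\sigma))=\sigma^A$, and set
\[
U(\sigma)=\frac1{V(h(\sigma))},\qquad
e_\sigma=U(\sigma)\,\frac f{|f|}\,\mathbf 1_{\{|f|>h(\sigma)\}}.
\]
For larger $\sigma$ let $U(\sigma)=0$ and $e_\sigma=0$. The level sets increase
with $\sigma$, and $dh=-U\,d(\sigma^A)$. Therefore
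\begin{equation}\label{atoms}
f=\int_0^\infty e_\sigma\,d(\sigma^A),\qquad \|e_\sigma\|_1\le1,\qquad
\langle e_\sigma,e_{\sigma'}\rangle=U(\max(\sigma,\sigma')).
\end{equation}
Put $w(\sigma)=\sigma^\nu U(\sigma)/\Gamma(\nu+1)$. Since
$\sigma^{\nu-A}=m^{p-1}$, we have
\begin{equation}\label{W}
W:=\int_0^\infty w(\sigma)\,\frac{d\sigma}\sigma
=\frac1{A\,\Gamma(\nu+1)}\int_0^\infty m(h)^{p-1}\,dh.
\end{equation}
Now average $e_\sigma$ against gamma distributions:
\[
dP_\tau(\sigma)=\frac{(\sigma/\tau)^{\nu+1}e^{-\sigma/\tau}}{\Gamma(\nu+1)}\,
\frac{d\sigma}\sigma,\qquad f_\tau=\int_0^\infty e_\sigma\,dP_\tau(\sigma).
\]
Only finitely many different functions $e_\sigma$ occur. So $f_\tau$ is a
combination of finitely many fixed simple functions, with coefficients
$O((1+\tau)^{-\nu-1})$. By \eqref{atoms} and $B/A=p-1$,
\begin{equation}\label{repr}
\int_0^\infty f_\tau\,\tau^A\,\frac{d\tau}\tau
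=\frac{\Gamma(B+1)}{A\,\Gamma(\nu+1)}\,f=\frac{(p-1)\Gamma(B)}{\Gamma(\nu+1)}\,f.
\end{equation}

\emph{Step 2. The quadratic term.} We claim that
\begin{equation}\label{two}
\int_0^\infty\tau^\nu\langle f_\tau,f_{u\tau}\rangle\,\frac{d\tau}\tau
=\frac W{(1+u)^\nu},\qquad u>0.
\end{equation}
By \eqref{atoms} and scaling, the left side equals
\[
W\iint\Gamma(\nu+1)\max(\sigma,\sigma')^{-\nu}\,dP_1(\sigma)\,dP_u(\sigma').
\]
We have
\[
\max(\sigma,\sigma')^{-\nu}=\frac{\nu}{(\sigma\sigma')^{\nu}}
\int_0^{\min(\sigma,\sigma')}s^{\nu-1}\,ds,\qquad
\int_s^\infty\frac{\Gamma(\nu+1)}{\sigma^{\nu}}\,dP_u(\sigma)=\frac{e^{-s/u}}{u^{\nu}}.
\]
Hence the double integral is
$\Gamma(\nu)^{-1}\int_0^\infty s^{\nu-1}e^{-s}u^{-\nu}e^{-s/u}\,ds=(1+u)^{-\nu}$.

\emph{Step 3. The higher terms.} Next we claim that
\begin{equation}\label{high}
\int_0^\infty\tau^\nu\|\cT f_\tau\|_{1+u}^{1+u}\,\frac{d\tau}\tau
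\le\frac W{(1+u)^\nu},\qquad u\ge1.
\end{equation}
Let $r=1+u$, so that $r'=1+1/u$. For fixed $\tau$ put
\[
N(\sigma)=\int_\sigma^\infty U\,dP_\tau=\tau^{-\nu}e^{-\sigma/\tau}\,\bar w(\sigma),
\qquad \bar w(\sigma)=\int_0^\infty w(\sigma+\tau t)e^{-t}\,dt.
\]
If $f(x)\ne0$ and $\sigma_x=\inf\{\sigma\colon e_\sigma(x)\ne0\}$, then
$|f_\tau(x)|=N(\sigma_x)$. Thus
\[
|f_\tau(x)|^{r'}=r'\int_{\sigma_x}^\infty N^{1/u}\,U\,dP_\tau
=r'\int_0^\infty N(\sigma)^{1/u}|e_\sigma(x)|\,dP_\tau(\sigma).
\]
Integrate in $x$ and use $e^{-\sigma/(u\tau)}dP_\tau=(r')^{-\nu-1}dP_{\tau/r'}$.
This gives
\[
\|f_\tau\|_{r'}^{r'}\le(r')^{-\nu}\tau^{-\nu/u}\int\bar w^{1/u}\,dP_{\tau/r'}.
\]
Raise this to the power $u=r/r'\ge1$. By Jensen's inequality and \eqref{BB},
\[
\tau^\nu\|\cT f_\tau\|_r^r\le r^{-\nu}\int\bar w\,dP_{\tau/r'}
=r^{-\nu}\iint w\bigl(\tau(\sigma+t)\bigr)e^{-t}\,dt\,dP_{1/r'}(\sigma).
\]
Integration with respect to $d\tau/\tau$ yields \eqref{high}.

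\emph{Step 4. Conclusion.} Apply Lemma~\ref{l-point} to
$\phi_\tau=\cT f_\tau(y)$ and integrate in $y$. Since $\cT$ is a contraction in
$L^2$, the second formula in \eqref{Q} shows that the integral of $Q(\phi)$ is at
most the integral of $Q(f_\tau(x))$ in $x$. The latter is computed by
\eqref{two}, and the integral of $S(\phi)$ is bounded by \eqref{high}. The total
is at most $IW$. In view of \eqref{repr},
\[
\Gamma(\nu)\Bigl(\frac{(p-1)\Gamma(B)}{\Gamma(\nu+1)\Gamma(A)}\Bigr)^p
\|\cT f\|_p^p\le W.
\]
By \eqref{W} and $A\Gamma(\nu)=\Gamma(\nu+1)/p$, this is
\[
\|\cT f\|_p^p\le\Gamma(\nu+1)^{p-2}\Bigl(\frac{\Gamma(A)}{\Gamma(B)}\Bigr)^p
\frac p{(p-1)^p}\int_0^\infty m(h)^{p-1}\,dh.
\]
Finally, Hardy's inequality with exponent $p-1>1$ gives
\[
\int_0^\infty m(h)^{p-1}\,dh\le(p-1)^{p-1}\int_0^\infty\bigl(hV(h)\bigr)^{p-1}dh
=\frac{(p-1)^p}p\int_0^\infty f^*(v)^pv^{p-2}\,dv.\qedhere
\]
\end{proof}

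\section{Pitt's inequality for Fourier and Hankel transforms in $L^p$}\label{s-four}

\begin{theorem}\label{t-cond}
Let $\cT$ be $\cF_{k,a}$ or $H_{\lambda,a}$, and suppose that $\cT$ satisfies
\eqref{BB} with $\nu=D/a$. Then \eqref{pitt} holds for $\cT$, with the sharp
constant \eqref{const}, in the range \eqref{range} with $\eta=1$.
\end{theorem}

\begin{proof}
Let $p>2$. By \eqref{polar}, $\mu\{s<s_0\}=s_0^\nu/\Gamma(\nu+1)$. So the
Hardy--Littlewood rearrangement inequality gives
\[
\Gamma(\nu+1)^{p-2}\int_0^\infty f^*(v)^pv^{p-2}\,dv\le\int|f|^ps^{\nu(p-2)}\,d\mu.
\]
Together with Theorem~\ref{t-lor}, this is \eqref{pitt} with $\gamma=0$ for
simple functions. It extends to all $f\in L^2(d\mu)$ by Fatou's lemma. Hence
$\|T_{\nu/p}\|_p\le1$ by Lemma~\ref{l-red}.

Lemma~\ref{l-prop} now shows that $\|T_A\|_p=1$ whenever $1<p<\infty$ and
$0<A\le\nu\min(1/p,1/p')$. By \eqref{AB}, the upper bound on $A$ means that
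$\beta,\gamma\ge0$.
\end{proof}

For the Fourier transform, \eqref{BB} with $\nu=d/2$ is Beckner's theorem
\cite{Bec75}. We obtain the following result.

\begin{theorem}\label{t-four}
Let $d\ge1$, $1<p<\infty$, $0\le\beta<d/p'$, and
$\gamma=\beta+d(2/p-1)\ge0$. Then for $f\in L^2(\R^d)$
\[
\bigl\||y|^{-\gamma}\cF(f)\bigr\|_{p}\le2^{-(\beta+\gamma)/2}\,
\frac{\Gamma\bigl((d/p'-\beta)/2\bigr)}{\Gamma\bigl((d/p+\beta)/2\bigr)}\,
\bigl\||x|^{\beta}f\bigr\|_{p},
\]
and the constant is sharp.
\end{theorem}

It is classical that these conditions on $\beta$ and $\gamma$ are necessary for
any finite constant; see \cite[Th.~1.1]{GOT26}.

The next lemma goes back to A.~Fitouhi \cite{Fit87}. For completeness we prove
it, by running S.~Janson's flow \cite{Jan97} in a real dimension $N$. A related
flow is used in \cite{QX26}.

\begin{lemma}\label{l-hank}
If $4\lambda+a\ge0$, then $H_{\lambda,a}$ satisfies \eqref{BB} with
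$\nu=2\lambda/a+1$.
\end{lemma}

\begin{proof}
By \eqref{bochner} the transform depends only on $\nu$, so we take $a=2$ and
denote it by $H$. Put $N=2\nu\ge1$. The case $N=1$ is Beckner's theorem for even
functions, and $r=2$ is Plancherel's identity. So let $N>1$ and $r>2$.

By density we may take $f(x)=G(x^2)e^{-x^2/2}$ with a polynomial $G$. Put
$\mathcal B=4w\,\partial_w^2+2N\partial_w$ and $G_t=e^{t\mathcal B/2}G$.
Differentiating the identity $H(e^{-\tau x^2/2})=\tau^{-\nu}e^{-y^2/(2\tau)}$ at
$\tau=1$, we get
\[
H(f)(y)=G_1(-y^2)e^{-y^2/2}.
\]
For $x,y>0$ and $|c|<1$ let $w=x^2-y^2+2ixyc$ and $U=G_t(w)$. Define
\[
L_x=\partial_x^2+\frac{N-1}x\,\partial_x+
\frac{(1-c^2)\partial_c^2-(N-1)c\,\partial_c}{x^2},\qquad
\nabla_x=\Bigl(\partial_x,\frac{\sqrt{1-c^2}}x\,\partial_c\Bigr),
\]
and define $L_y$, $\nabla_y$ in the same way. Direct computation gives
\begin{gather*}
L_xw=-L_yw=2N,\qquad \nabla_xw\cdot\nabla_xw=-\nabla_yw\cdot\nabla_yw=4w,\\
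|\nabla_xw|^2=|\nabla_yw|^2=4(x^2+y^2).
\end{gather*}
It follows that $L_xU=-L_yU=2\partial_tU$. Moreover, with $\theta=\bar U/|U|$,
\[
K_1:=|\Re\theta\nabla_xU|^2=|\Im\theta\nabla_yU|^2,\qquad
K_2:=|\Im\theta\nabla_xU|^2=|\Re\theta\nabla_yU|^2.
\]
Since $1/r+1/r'=1$, the operator $\partial_t-L_x/(2r')+L_y/(2r)$ annihilates $U$.
By the chain rule,
\begin{equation}\label{chain}
\begin{aligned}
\Bigl(\partial_t-\frac{L_x}{2r'}+\frac{L_y}{2r}\Bigr)|U|^r
&=r|U|^{r-2}\Bigl(\frac{K_2+(r-1)K_2-K_2+K_1-K_2}{2r}-\frac{(r-1)K_1+K_2}{2r'}\Bigr)\\
&=-\frac{r(r-r')}{2r'}\,|U|^{r-2}K_1,
\end{aligned}
\end{equation}
because the first numerator is $K_1+(r-1)K_2$ and $(r-1)/r=1/r'$.

For $0<t<1$ let $E_x$ and $E_y$ be the means with respect to the probability
measures proportional to
\[
x^{N-1}e^{-r'x^2/(2(1-t))}\,dx\qquad\text{and}\qquad
y^{N-1}e^{-ry^2/(2t)}(1-c^2)^{(N-3)/2}\,dy\,dc.
\]
For $\eps>0$ put $\Phi(t,x)=\eps+E_y|U|^r$ and $J(t)=E_x\Phi^{r'/r}$. The
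function $|U|^r$ is of class $C^2$, with derivatives of polynomial growth. The
terms of $L_x$ and $L_y$ that contain $\partial_c$ have mean zero in $c$. The
densities in $x$ and $y$ solve Bessel heat equations. Hence integration by parts
and \eqref{chain} give
\begin{align*}
J'(t)&=E_x\Bigl(\partial_t-\frac{L_x}{2r'}\Bigr)\Phi^{r'/r}\\
&=\frac{r-r'}{2}\,E_x\Bigl[\Phi^{r'/r-1}
\Bigl(\frac{(\partial_x\Phi)^2}{r^2\Phi}-E_y|U|^{r-2}K_1\Bigr)\Bigr].
\end{align*}
This is nonpositive by the Cauchy--Schwarz inequality, because
$|\partial_x\Phi|\le rE_y|U|^{r-1}K_1^{1/2}$. Thus $J(1-)\le J(0+)$. Letting
$\eps\to0$, we obtain
$(r^\nu\|H(f)\|_r^r)^{r'/r}\le(r')^\nu\|f\|_{r'}^{r'}$.
\end{proof}

\begin{corollary}
If $a>0$ and $4\lambda+a\ge0$, then \eqref{pitt} holds for $H_{\lambda,a}$, with
the sharp constant \eqref{const}, in the range \eqref{range} with $\eta=1$.
\end{corollary}

\begin{remark}
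One can also take $\eta=1$ for $\cF_{0,a}$ if $d=2$ and $2/a$ is an integer, or
if $a=1$ and $d\in\{3,5,9\}$. Consider the map $z\mapsto z^{2/a}$ of the circle
in the first case, and the Hopf map $\mathbb S^{2d-3}\to\Sp$ in the second.
Composition with this map is an isometry in $L^p$, and it takes spherical
harmonics of degree $n$ to those of degree $2n/a$. Hence $T_A$ is a restriction
of the corresponding multiplier for the Fourier transform on $\R^{2\nu}$.
\end{remark}

\section{Pitt's inequality for $\cF_{k,a}$ transform in $L^p$}\label{s-gen}

The bounds \eqref{BB} force the kernel of $\cF_{k,a}$ to be bounded by one, which
is false for many $(k,a)$ \cite{GIT23}. In the general case we join $T_A$ to
Markov operators by an analytic family of contractions on $L^2$. All constants
in this section depend only on $d$, $k$, and $a$.

\begin{theorem}\label{t-gen}
For all $d\ge1$, $k\ge0$, and $a>0$ with $2\lambda_k+a>0$, there is
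$\eta\in(0,1]$ such that \eqref{pitt} holds, with the sharp constant
\eqref{const}, in the range \eqref{range}.
\end{theorem}

Put $\tau_0=2\lambda_k+5\ge4$ and $\Lambda=\Lambda_n(t)=(1+\ell^2t^2)(1+\ell n)$,
where $\ell$ is a large number.

\begin{lemma}\label{l-markov}
There is $\ell\ge2$ such that, for $\nu/4\le A\le\nu/2$, $\tau\ge\tau_0$, and
$-7\le b\le7$, the multiplier
\begin{equation}\label{family}
\Lambda^{-\tau}\Bigl(\cos\frac{\pi n}a-b\sin\frac{\pi n}a\Bigr)M_n(t)
\end{equation}
has a nonnegative kernel and is a contraction on $L^\infty$.
\end{lemma}

\begin{proof}
Let $G$ be the function whose Fourier transform is $(1+\ell^2t^2)^{-\tau}$. It is
the convolution of a probability measure with $\ell^{-1}G_0(X/\ell)$, where
$G_0(X)=\frac14(1+|X|)e^{-|X|}$. Since $|G_0^{(j)}|\le2G_0$ for $j=1,2,3$,
\begin{equation}\label{slow}
|G'-G'''|\le4\ell^{-1}G,\qquad G(X-X')\le e^{2|X'|/\ell}G(X).
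\end{equation}

Let $\kappa=\min(\nu/8,1/2)$. The function $M_n$ is holomorphic in the strip
$|\Im t|\le\kappa$, where $|M_n(t)|\le C(1+n+|t|)$ by Stirling's formula. Write
\[
M_n(t)=M_n(0)+it(1+t^2)\,\hat q_n(t).
\]
Then $|\hat q_n(t)|\le C(1+n)(1+|t|)^{-2}$ in the strip. Shifting the contour
gives $|q_n(X)|\le C(1+n)e^{-\kappa|X|}$. The function
$(1+\ell^2t^2)^{-\tau}M_n(t)$ is the Fourier transform of
\[
G_n^*=M_n(0)\,G+q_n*(G'-G'''),
\]
which is real because $M_n(-t)=\overline{M_n(t)}$. For $\ell\ge4/\kappa$, the
bounds \eqref{slow} give
\[
|G_0^*-G|\le C\ell^{-1}G,\qquad |G_n^*|\le C(1+n)G.
\]
The kernel of \eqref{family} is
\[
\sum_n(1+\ell n)^{-\tau}\Bigl(\cos\frac{\pi n}a-b\sin\frac{\pi n}a\Bigr)
G_n^*(X-X')Z_n(x',y').
\]
By \eqref{zonal}, it is at least
\[
G(X-X')\Bigl(1-\frac C\ell-C\sum_{n\ge1}(\ell n)^{-\tau_0}n^{2\lambda_k+2}\Bigr),
\]
which is positive for large $\ell$. The integral of the kernel in $(X',y')$ is
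the value of \eqref{family} at $n=0$, $t=0$, and this value is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-gen}]
Fix $\ell$ as in Lemma~\ref{l-markov}, and let $\delta=B-A$. If $\delta=0$ in
\eqref{range}, then $p=2$ and there is nothing to prove. Suppose first that
$\nu/4\le A<\nu/2$.

By Bernoulli's inequality, $\Lambda\le|1+(n/a+it)/\nu|^K$ for some constant
$K\ge\nu$. So Lemma~\ref{l-prop}(iii) gives
\begin{equation}\label{gap}
|M_n(t)|\le\Lambda^{-\delta/K}.
\end{equation}
Put $\eps=\delta/(K\tau_0)<1$ and $\varrho=(1+\eps)^{1/4}$. For $\zeta$ in the
half-disc $|\zeta|\le\varrho$, $\Im\zeta\ge0$, let $S_\zeta$ be the multiplier
\eqref{family} with
\[
\tau=\tau_0w,\qquad w=1+\zeta^2,\qquad b=\tfrac12\,\zeta(3+\zeta^2).
\]
Then $S_i=T_A$. On the diameter, $S_\zeta$ is a contraction on $L^\infty$ by
Lemma~\ref{l-markov}.

Let us check that every $S_\zeta$ is a contraction on $L^2$. From
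$|w-1|^2\le1+\eps$ we get $|w|^2\le2\Re w+\eps$, and in particular
$\Re w\ge-\eps/2$. Also $b-i=\frac12(\zeta-i)^2(\zeta+2i)$ and $|\zeta+i|\ge1$,
so $|b-i|\le2|w|^2$. For $n\ge1$ we have $\Lambda\ge e$, and hence
\[
\Bigl|\cos\frac{\pi n}a-b\sin\frac{\pi n}a\Bigr|\le1+2|w|^2\le\Lambda^{4\Re w+2\eps}.
\]
For $n=0$ the left side equals $1$, so the resulting bound holds as well. By
\eqref{gap}, the modulus of the multiplier is at most
\[
\Lambda^{-(\tau_0-4)\Re w+2\eps-\delta/K}\le\Lambda^{\tau_0\eps/2-\delta/K}\le1.
\]

The family $S_\zeta$ is therefore bounded on $L^2$. It is weakly continuous in
the half-disc and holomorphic inside it. The harmonic measure of the diameter at
the point $i$ is
\[
\theta=1-\frac4\pi\arctan\frac1\varrho\ge c\,\delta.
\]
Map the half-disc conformally onto a strip and apply Stein's interpolation
theorem \cite{Ste56}. We get $\|T_A\|_p\le1$ for $1-2/p=\theta$. By the
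Riesz--Thorin theorem and duality, the same is true for $|1-2/p|\le c\delta$.

If $A<\nu/4$, we compare $T_A$ with $T_{\nu/4}$ by Lemma~\ref{l-prop}(ii). This
gives $\|T_A\|_p\le1$ for $|1-2/p|\le c\nu/2$. As $\delta<\nu$, in both cases
\[
\|T_A\|_p=1\qquad\text{whenever}\quad|1-2/p|\le c\delta/2.
\]
Since $|\beta-\gamma|=a\nu|1-2/p|$ and $\beta+\gamma=a\delta$, we may take
$\eta=\min(1,c\nu/2)$.
\end{proof}

\section{Logarithmic uncertainty principle with an entropy term}\label{s-unc}

\begin{theorem}
Let $\eta$ be as in Theorem~\ref{t-gen}, let $f$ be a Schwartz function, and put
$F=\cF_{k,a}(f)$. Assume that $|F|^2\ln|y|$ and $|F|^2\ln|F|$ belong to
$L^1(d\mu)$, as is always the case for $a=2$. Then \eqref{unc} holds. For the
Fourier transform it holds with $\eta=1$, and with no larger $\eta$.
\end{theorem}

\begin{proof}
We adapt the differentiation argument of \cite{Bec95}. Let $\|f\|_2=1$, and write
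\[
\cL(f)=\int|f|^2\ln|x|\,d\mu,\qquad \mathcal N(f)=\int|f|^2\ln|f|^2\,d\mu,
\]
so that $\cE=D\cL+\mathcal N$. For small $\eps>0$, condition \eqref{range} is
satisfied by
\[
\beta=(1\pm\eta)\eps,\qquad\gamma=(1\mp\eta)\eps,\qquad
\frac12-\frac1p=\pm\frac{\eta\eps}D.
\]
As $\eps\to0$, we have
\begin{align*}
\ln\bigl\||x|^\beta f\bigr\|_p&=\beta\cL(f)\pm\frac{\eta\eps}D\,\mathcal N(f)+o(\eps),\\
\ln C_p(\beta)&=-\frac{2\eps}a\Bigl\{\psi\Bigl(\frac\nu2\Bigr)+\ln a\Bigr\}+o(\eps).
\end{align*}
Jensen's inequality for the probability measure $|F|^2d\mu$ gives
\[
\ln\bigl\||y|^{-\gamma}F\bigr\|_p\ge-\gamma\cL(F)\pm\frac{\eta\eps}D\,\mathcal N(F).
\]
Insert these relations in \eqref{pitt}, divide by $\eps$, and pass to the limit:
\[
\cL(f)+\cL(F)-\frac2a\Bigl\{\psi\Bigl(\frac\nu2\Bigr)+\ln a\Bigr\}
\ge\mp\frac\eta D\bigl(\cE(f)-\cE(F)\bigr).
\]
This proves \eqref{unc}. For the Fourier transform we may take $\eta=1$ by
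Theorem~\ref{t-four}. If $f$ is replaced by $e^{i\langle x,\xi\rangle}f$ and
$|\xi|\to\infty$, the two sides of \eqref{unc} are $\ln|\xi|+O(1)$ and
$\eta\ln|\xi|+O(1)$. Hence $\eta\le1$.
\end{proof}

\section{Final remarks}\label{s-last}

The restriction imposed by $\eta$ in Theorem~\ref{t-gen} cannot be removed in
general.

\begin{prop}
Let $a>2$. If $\lambda_k$ is large enough, then \eqref{pitt} with the constant
\eqref{const} fails for $\gamma=0$ and some $p>2$.
\end{prop}

\begin{proof}
Suppose that $\|T_{\nu/p}\|_p\le1$. Take a real nonzero $Y\in\cH_1$ and a
Schwartz function $\chi\ne0$. Apply $T_{\nu/p}$ to
$\chi(X/L)(1+\eps e^{i\alpha}Y)$ and let $L\to\infty$. We obtain
\[
\bigl\|1+\eps e^{i(\alpha-\pi/a)}M_1(0)Y\bigr\|_{L^p(d\omega_k)}\le
\bigl\|1+\eps e^{i\alpha}Y\bigr\|_{L^p(d\omega_k)}.
\]
The terms of order $\eps^2$ give
\[
M_1(0)^2\bigl(1+(p-2)\cos^2(\alpha-\pi/a)\bigr)\le1+(p-2)\cos^2\alpha.
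\]
As $\nu\to\infty$, $M_1(0)^2$ tends to $(p-1)^{-2/a}$. Choose
$2\alpha=\pi/2+\pi/a$. To first order in $p-2$, the limiting inequality reads
$\sin(\pi/a)\le2/a$, which is false for $a>2$. So the inequality fails for a
fixed $p$ close to $2$ and all large $\nu$.
\end{proof}

Apart from the cases in Section~\ref{s-four}, we have not determined the largest
admissible $\eta$. In particular, we were unable to prove the following.

\begin{conj}
For the Dunkl transform $\cF_{k,2}$ one can take $\eta=1$.
\end{conj}

By Theorem~\ref{t-cond}, this would follow from the bounds \eqref{BB} for
$\cF_{k,2}$. The Hankel transform satisfies Pitt's inequality also for some
negative $\beta$ or $\gamma$ \cite{Car08}. We do not determine the best constant
there, nor in the weighted $(L^p,L^q)$ inequalities with $p<q$.

\end{document}
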